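\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\title[Nearly quadratic growth of Reeb orbits]{Nearly quadratic growth of Reeb orbits on fiberwise star-shaped hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed manifold of dimension at least two. Suppose that its free loop space has a non-nilpotent homology class in the component of an element $g\in\pi_1(M)$ of infinite order. On an arbitrary fiberwise star-shaped hypersurface in $T^*M$, we count the simple Reeb orbits of period at most $T$ that have an iterate homotopic to a positive power of $g$. Their number is at least of order $T^2/\log T$ if the class is rational, and at least of order $T$ for any coefficient field. The previous bound, due to Fernandes and Pering, was $T/\log T$, and required $g$ to be non-torsion in homology. We show that the exponent $2$ is optimal, and give conditions under which the growth is at least quadratic on average.
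\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
We ask how many closed Reeb orbits the topology of a closed manifold $M$ forces on a fiberwise star-shaped hypersurface in $T^*M$. The model result is due to Bangert and Hingston \cite{BH}. If $\dim M\ge2$ and $\pi_1(M)$ is infinite abelian, then every Riemannian metric has at least $cT/\log T$ distinct closed geodesics of length at most $T$, for large $T$.

For Reeb flows, Pellegrini \cite{Pe} proved a bound of order $\log T$ when the hypersurface is non-degenerate and $M$ has a circle action with homologically non-torsion orbits. Fernandes and Pering \cite{FP} reached $T/\log T$ for all hypersurfaces. They assume only that some mod $2$ loop homology class, supported on loops in a non-torsion class of $H_1(M;\Z)$, is non-nilpotent for the Chas--Sullivan product. To our knowledge, theirs is the best bound in this generality.

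The rate $T/\log T$ comes from finding one new orbit for each prime $p$. Integrable examples suggest that there should be about $p$ of them. Quadratic bounds are indeed known for reversible Finsler metrics on $S^2$ \cite{Al} and for non-degenerate star-shaped hypersurfaces in $\R^4$ with more than two orbits; see \cite{HLW} and the references there. Those proofs use surfaces of section and are confined to three-dimensional flows. Here we find linearly many new orbits for each large prime, in every dimension and with no non-degeneracy assumption.

\subsection{Main results}
Let $M$ be a closed connected manifold of dimension $n\ge2$ and let $\F$ be a field. Unless $\F$ has characteristic $2$, we take $M$ to be oriented, so that $H_*(\Lambda M;\F)$ carries the Chas--Sullivan product. For $g\in\pi_1(M)$, let $\Lambda_gM$ be the corresponding component of the free loop space.

Let $\Sigma\subset T^*M$ be a smooth fiberwise star-shaped hypersurface, and write $\cA(y)$ for the period of a Reeb orbit $y$. Let $\mathcal O^g_\Sigma(T)$ be the set of simple Reeb orbits of period at most $T$ that have an iterate freely homotopic in $T^*M$ to a positive power of $g$. Its cardinality, which may be infinite, is denoted by $N^g_\Sigma(T)$.

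\begin{maintheorem}\label{A}
Suppose that $g\in\pi_1(M)$ has infinite order and that $H_*(\Lambda_gM;\F)$ contains a non-nilpotent class. Let $\Sigma\subset T^*M$ be any fiberwise star-shaped hypersurface. If $\F$ has characteristic zero, then
\begin{equation}\label{eq:main}
\liminf_{T\to\infty}N^g_\Sigma(T)\,\frac{\log T}{T^2}>0 .
\end{equation}
For every field $\F$,
\begin{equation}\label{eq:linear}
\liminf_{T\to\infty}\frac{N^g_\Sigma(T)}{T}>0 .
\end{equation}
\end{maintheorem}

The hypothesis of \cite[Theorem 1]{FP}, for a class $\eta\in H_1(M;\Z)$, implies ours with $\F=\F_2$ and some $g$ representing $\eta$. Indeed, the loop homology ring is graded commutative, so one component of a non-nilpotent class is non-nilpotent. The orbits we count represent positive rational multiples of $\eta$, as do those produced by the proof in \cite{FP}. They lie in $\mathbb N\eta$ if $H_1(M;\Z)$ is torsion-free and $\eta$ is primitive. We also allow $g$ to be null-homologous. Some condition on $g$ is needed, because of the Katok metrics on spheres \cite{Zi}.

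The concrete examples given in \cite{FP} are all covered by the following corollary, and so satisfy the stronger bound.

\begin{maincorollary}\label{cor}
Let $M$ be a closed manifold of dimension at least $2$, orientable or not. If $g$ is an element of infinite order in the Gottlieb group of $M$, then \eqref{eq:main} holds for every $\Sigma$, and in particular for every Finsler geodesic flow. This applies when $g$ is the orbit class of a circle action and has infinite order. It also applies when $M$ is aspherical and $g\neq1$ is central.
\end{maincorollary}

In two situations the logarithm disappears after averaging, over any field. For a non-degenerate orbit $x$ with linearized return map $P_x$, put $\sigma(x)=\operatorname{sign}\det(1-P_x)$. Consider the following condition, whose dynamical part is $C^\infty$-generic.

\begin{itemize}
\item[(NR)] The class $g$ is non-torsion in first homology. For every $m\ge1$, the Reeb orbits in the class $g^m$ are non-degenerate, and any two of them with equal periods have equal signs $\sigma$.
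\end{itemize}

\begin{maintheorem}\label{B}
In the setting of Theorem \ref{A}, with $\F$ arbitrary, suppose that either the non-nilpotent class has degree greater than $n$, or \textup{(NR)} holds. Then \eqref{eq:main} holds, and
\begin{equation}\label{eq:mean}
\liminf_{T\to\infty}\frac1T\sum_{y\in\mathcal O^g_\Sigma(T)}\frac1{\cA(y)}>0 .
\end{equation}
In particular, $\limsup_{T\to\infty}N^g_\Sigma(T)/T^2>0$.
\end{maintheorem}

The exponent $2$ cannot be raised in either theorem.

\begin{maintheorem}\label{C}
There is a fiberwise star-shaped hypersurface in $T^*\mathbb T^2$ on which the total number of simple Reeb orbits of period at most $T$ is $O(T^2)$.
\end{maintheorem}

The best possible general statement would therefore be $\liminf N^g_\Sigma(T)/T^2>0$. We do not prove this. In characteristic zero we miss it by a logarithm. For a class of degree $n$ that exists only in positive characteristic, and a hypersurface violating (NR), we obtain only \eqref{eq:linear}.

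The main case of Theorems \ref{A} and \ref{B} reduces, on a finite cover, to a statement about Liouville domains. It needs no assumption on the first Chern class.

\begin{maintheorem}\label{D}
Let $W$ be a connected Liouville domain of dimension at least $4$, and let $g\in\pi_1(W)$ be central and of infinite order. Let $\F$ be $\Q$ or $\F_\ell$. Assume that $SH(W;\F)$ is non-zero and has an invertible element in the class $g$. Assume also:
\begin{itemize}
\item[\textup{(Fin)}] for all $m\ge1$ and $T>0$, the class $g^m$ contains only finitely many Reeb orbits of period at most $T$.
\end{itemize}
Then there are integers $k,N\ge1$ and constants $\kappa,L>0$ such that the Reeb orbits in the class $g^{kq}$ have at least $\lfloor\kappa q\rfloor$ different periods in $(0,Lq]$ in each of the following cases:
\begin{enumerate}
\item[\textup{(i)}] $\F=\Q$ and $q$ is a sufficiently large prime;
\item[\textup{(ii)}] $\F=\F_\ell$ and $q$ is a power of $\ell$;
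\item[\textup{(iii)}] \textup{(NR)} holds and $q\equiv1\pmod N$.
\end{enumerate}
\end{maintheorem}

We outline the proof. As in \cite{FP}, we start from the spectral invariants $c(\beta^m)$ of the powers of the given class $\beta$. We show that $c(\beta^m)/m$ is always strictly larger than its limit. This replaces the analysis of symplectically degenerate maxima in \cite{FP}. It yields a homologically visible orbit in a class $g^k$, with $k$ prime, that is not an iterate of an orbit in the class $g$.

Next we use a local system on which $g$ acts through primitive $k$-th roots of unity. It detects this orbit, but its filtered symplectic homology vanishes in the class $g^{kq+1}$. Multiplication by $\beta^{-1}\beta$ passes through that class. Hence all bars in the class $g^{kq}$ are shorter than a constant independent of $q$. On the other hand, Smith theory shows that these bars cover an interval of length proportional to $q$. So there are linearly many of them.

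Several of these ideas have precedents. Playing Smith theory against a bound on bar lengths is due to Shelukhin \cite{Sh}, and was carried over to Reeb flows in \cite{CGG}. Our bound on bars is a variant of Irie's argument for domains with vanishing symplectic homology, recorded in \cite{GS}. Local systems were used to force such vanishing in \cite{AFO}, and root-of-unity eigenspaces of Floer persistence modules appear in \cite{PS}. Comparing different iterates in non-contractible classes goes back to \cite{Gu}; see also \cite{BSWX}. The strict inequality for $c(\beta^m)$ uses conjugation and displacement arguments familiar from partial quasi-morphisms \cite{EP}.

\section{Preliminaries}

Until the end of Section \ref{sec:D}, $(W,\lambda)$ is a connected Liouville domain with completion $\widehat W$, we write $G=\pi_1(W)$, and $g\in G$ is central and of infinite order. Our sign conventions are those of \cite[Section 2]{FP}.

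\subsection{Reeb orbits and Hamiltonians}
Reeb orbits are closed, possibly iterated, and taken up to time shift. The set $\cS$ of all periods is closed and has measure zero. We call a positive number \emph{regular} if it lies outside $\Q\cdot\cS$. Let $\cP_m$ be the set of orbits in the class $g^m$, and let $\cS_m$ be the set of their periods. The class $[y]\in G$ of an orbit is defined up to conjugation. This ambiguity is harmless because $g$ is central.

\begin{lemma}\label{lem:weight}
Let $y$ be a simple orbit with $y^e\in\cP_m$, where $e,m\ge1$. Then $e$ is determined by $y$ and $m$. Let $d(y)$ be the least $d\ge1$ with $g^d\in\langle[y]\rangle$. Then $d(y)$ divides $m$, and $y^e$ is the $m/d(y)$-fold iterate of an element of $\cP_{d(y)}$.
\end{lemma}

\begin{proof}
The subgroup $\{(i,j):[y]^i=g^j\}$ of $\Z^2$ contains $(e,m)$ and meets $\{0\}\times\Z$ trivially. It is therefore infinite cyclic, with a generator whose entries are positive.
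\end{proof}

A Hamiltonian $H$ is \emph{semi-admissible} if it vanishes on $W$ and equals $h(r)$ on the cylindrical end, where $h$ is strictly convex up to some radius and linear beyond it. We always take the slope at infinity to be regular. A Reeb orbit whose period $\tau$ is below the slope gives a circle of $1$-periodic orbits of $H$, with action
\[
a_h(\tau)=rh'(r)-h(r),\qquad\text{where } h'(r)=\tau .
\]
The function $a_h$ is continuous and strictly increasing, and $a_{sh}(s\tau)=s\,a_h(\tau)$.

\subsection{Symplectic homology with local coefficients}
We fix a background class in $H^2(W;\Z_2)$. Each Floer curve is counted with an extra sign, given by its intersection number with a dual cycle that avoids the periodic orbits. Theorem \ref{D} holds for every background class.

Let $R$ be a commutative ring, and let $E$ be an $R[G]$-module, viewed as a local system on $\widehat W$. It may have infinite rank. The Floer complex with coefficients in $E$ is $\bigoplus_xE_{x(0)}$, and a cylinder $u$ acts by parallel transport along $s\mapsto u(s,0)$. We obtain groups $SH^a(g^m;E)$ and $SH^{(a,b)}(g^m;E)$ for regular $a<b$. For other $a$, we define $SH^a$ as the direct limit from below. We use the following standard properties; see \cite{CO}, \cite{AFO} and \cite[Section 2.4]{FP}.

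\begin{itemize}
\item[(F1)] The map $SH^a(g^m;E)\to SH^b(g^m;E)$ fits into an exact triangle with $SH^{(a,b)}(g^m;E)$. For $m\ge1$, it is an isomorphism if $[a,b]\cap\cS_m=\emptyset$.
\item[(F2)] If $H$ is semi-admissible with slope greater than $b$, then there is a natural isomorphism
$SH^{(a,b)}(g^m;E)\cong HF^{(a_h(a),a_h(b))}(H,g^m;E)$. The same holds for $SH^b$.
\item[(F3)] The pair-of-pants product gives maps
\[
SH^a(g^i;R)\otimes SH^b(g^j;E)\longrightarrow SH^{a+b}(g^{i+j};E).
\]
They are associative and compatible with (F1). For $a>0$, the unit in $SH^a(g^0;R)$ acts as the map in (F1).
\end{itemize}

In (F3), the pair of pants is regarded as a cylinder with an extra puncture off the line $\R\times\{0\}$, and $E$ is transported along this line. The homotopies proving associativity and unitality take place in the complement of the line. They therefore work for every $E$.

\subsection{Cotangent bundles and Viterbo's theorem}
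Let $W\subset T^*M$ be a fiberwise star-shaped domain, and take the pull-back of $w_2(M)$ as background class. Under our orientation convention, Viterbo's theorem \cite{AS,Ab} gives an isomorphism of graded rings
\begin{equation}\label{eq:viterbo}
SH_*(W;\F)\cong H_*(\Lambda M;\F)
\end{equation}
which respects free homotopy classes. See \cite[Section 2.6]{FP} for the passage from disk bundles to star-shaped domains.

\section{Local homology, Smith theory and spectral invariants}

\subsection{Local symplectic homology}
Suppose that $[a,b]\cap\cS_m=\{c\}$ and that finitely many orbits in $\cP_m$ have period $c$. Then
\begin{equation}\label{eq:local}
SH^{(a,b)}(g^m;E)=\bigoplus_{x\in\cP_m,\ \cA(x)=c}SH(x;E),
\end{equation}
where $SH(x;E)$ is computed from Floer cylinders in a tubular neighborhood of $x$. If $W\subset T^*M$, then $SH_*(x;\F)$ is non-zero in at most $2n$ degrees \cite[Section 3.2]{FP}.

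Let $x=y^e$ be non-degenerate, with $y$ simple. Its circle of Hamiltonian orbits can be perturbed to two orbits, joined by two cylinders that follow the two arcs of the circle. Their signs cancel exactly when $x$ is good \cite{CFHW,BO}. Going once around the circle moves the base point once around $y$. Thus $SH(x;E)$ is the homology of
\begin{equation}\label{eq:twoterm}
E\xrightarrow{\ 1-s(x)[y]\ }E,\qquad s(x)=\sigma(x)\sigma(y).
\end{equation}
The parity of the degree of the target is given by $\sigma(x)$, up to a shift independent of $x$.

\begin{lemma}\label{lem:vanish}
If $m\ge1$ and $g^{2m}-1$ acts invertibly on $E$, then $SH^a(g^m;E)=0$ for all $a$.
\end{lemma}

\begin{proof}
We may take $a$ regular. A small perturbation of the contact form then leaves the group unchanged, so we may assume that all orbits are non-degenerate. If $y^e\in\cP_m$, then $1\pm[y]$ divides $1-[y]^{2e}=1-g^{2m}$ in the commutative ring generated by $[y]$. Hence every complex \eqref{eq:twoterm} is acyclic. Now apply \eqref{eq:local} and (F1).
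\end{proof}

\begin{proposition}\label{prop:depth}
Suppose that $\beta\in SH(g;R)$ is invertible. Then there is $C>0$ with the following property. Let $m\ge1$, and let $E$ be any $R[G]$-module on which $g^{2m+2}-1$ acts invertibly. If $SH^a(g^m;E)\neq0$, then $[a,a+C]$ meets $\cS_m$.
\end{proposition}

\begin{proof}
The inverse $\beta'$ of $\beta$ lies in the class $g^{-1}$. Lift both to $SH^A$ for some $A>0$, and choose $C>2A$ such that $\beta'\beta=1$ already in $SH^C(g^0;R)$. Let $\xi\in SH^a(g^m;E)$. By Lemma \ref{lem:vanish}, $\beta\xi\in SH^{a+A}(g^{m+1};E)=0$. By (F3), the image of $\xi$ in $SH^{a+C}(g^m;E)$ equals the image of $\beta'(\beta\xi)=0$. So the map $SH^a\to SH^{a+C}$ is zero, and (F1) gives the claim.
\end{proof}

\subsection{Smith theory}
Let $k$ and $p$ be distinct primes. Put
\[
Q=G/\langle g^k\rangle,\qquad E_{k,p}=\F_p[G]/(1+g+\dots+g^{k-1}).
\]
The module $E_{k,p}$ is the direct summand of $\F_p[Q]$ cut out by the central idempotent
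\[
e_k=1-k^{-1}(1+g+\dots+g^{k-1}).
\]
Let $W'\to W$ be the covering with deck group $Q$. If $k\mid m$, all lifts of a loop in the class $g^m$ are closed. So the Floer complex in this class, with coefficients in $\F_p[Q]$, is the Floer complex of the pulled-back data on $W'$.

We recall the localization theorem of Seidel \cite{Se} for $p=2$, and of Shelukhin and Zhao \cite[Theorem 1]{SZ} for all $p$ and for action windows. We use it for semi-admissible Hamiltonians, as in \cite[Theorem 2.5]{CGG}. Let $\mathcal R$ be the completed Tate cohomology ring of $\Z_p$ over $\F_p$. After a small $1$-periodic perturbation of $H$, the Tate Floer homology $\widehat{HF}(pH)$ is the homology of $CF(pH;\F_p)\mathbin{\widehat\otimes}\mathcal R$. Its differential is the Floer differential plus terms of higher order in $\mathcal R$.

\begin{theorem}[\cite{Se,SZ}]\label{thm:SZ}
Let $I$ be an interval such that the ends of $pI$ are not actions of $pH$. Let $\Pi$ be the $\Z_p$-equivariant pants product with $p$ inputs. Then $\xi\mapsto[\Pi(\xi^{\otimes p})]$ is additive, and it induces an isomorphism
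\[
HF^I(H;\F_p)\mathbin{\widehat\otimes}\mathcal R\longrightarrow\widehat{HF}{}^{pI}(pH).
\]
\end{theorem}

The same statement holds for the local Floer homology of a fixed point; this is the local invertibility theorem of \cite{SZ}.

\begin{proposition}\label{prop:smith}
Let $m$ be a positive multiple of $k$, and let $a$ be regular. If $SH^a(g^m;E_{k,p})\neq0$, then $SH^{pa}(g^{pm};E_{k,p})\ne0$.
\end{proposition}

\begin{proof}
We first check that Theorem \ref{thm:SZ} holds on $W'$, with our background class. Choose all auxiliary data on $\widehat W$ and pull them back. A curve upstairs with prescribed inputs is determined by its projection. So transversality, finiteness of the counts and the energy estimates are inherited from $\widehat W$. The background signs are invariant under the $\Z_p$-symmetry and multiplicative under gluing. Hence $\Pi$ is a filtered chain map between the Tate complexes upstairs, and it commutes with deck transformations.

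The action filtration has finitely many steps, so it suffices to examine the associated graded map. Non-constant $p$-tuples of fixed points are permuted freely by $\Z_p$, and so are the $p$-periodic points that are not fixed. They contribute nothing to Tate homology. What remains is one local map for each fixed point upstairs. This is a copy of the local map at its image in $\widehat W$, with no background sign. There are finitely many such local maps, and each is invertible by \cite{SZ}. This proves Theorem \ref{thm:SZ} on $W'$.

Now take $H$ with slope greater than $a$, and let $I=(-\infty,a_h(a))$. By (F2), there is a non-zero class $\xi=e_k\xi$ in $HF^I(H,g^m;\F_p[Q])$. The map $\xi\mapsto[\Pi(\xi^{\otimes p})]$ is injective and additive, and it commutes with $g$, hence with $e_k$. A pair of pants with $p$ inputs in the class $g^m$ has its output in the class $g^{pm}$. So the $e_k$-summand of the Tate complex in the class $g^{pm}$ is not acyclic.

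The filtration by order in $\mathcal R$ is complete. It follows that the $e_k$-summand of $CF^{pI}(pH,g^{pm};\F_p[Q])$ is not acyclic either. Since $p\,a_h(a)=a_{ph}(pa)$, the claim follows from (F2).
\end{proof}

\subsection{Spectral invariants}
For $0\ne\xi\in SH(W;\F)$, let $c(\xi)$ be the infimum of those $a$ for which $\xi$ comes from $SH^a$. By (F3), $c(\xi\xi')\le c(\xi)+c(\xi')$. If $\xi$ lies in a class $g^m$ with $m\ge1$, then (F1) shows that
\begin{equation}\label{eq:carrier}
c(\xi)\in\cS_m,\qquad SH^{(a,b)}(g^m;\F)\neq0\quad\text{whenever } a<c(\xi)<b .
\end{equation}
When $SH$ is graded, this non-vanishing holds in the degree of $\xi$.

Fix a semi-admissible $H$ with flow $\phi^t$, and write $\phi=\phi^1$. Consider the Hamiltonians that agree with a positive rational multiple of $H$ outside a compact set. Their time-one maps $\varphi$, each taken with the homotopy class of its generating path, form a semigroup. Let $c(\xi,\varphi)$ be the infimum of those $a$ for which $\xi$ lies in the image of $HF^a(\varphi)\to SH(W;\F)$. The following properties are standard \cite{Sc,FS}; see also \cite[Section 3.3]{FP}.

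\begin{itemize}
\item[(S1)] If $c(\xi,\varphi)$ is finite, it is the action of a fixed point of $\varphi$ in the free homotopy class of $\xi$.
\item[(S2)] $c(\xi\xi',\varphi\varphi')\le c(\xi,\varphi)+c(\xi',\varphi')$.
\item[(S3)] Composing $\varphi$ with the time-one map of a compactly supported Hamiltonian $K$ changes $c(\xi,\varphi)$ by at most $\max|K|$.
\item[(S4)] $c(\xi,\phi^s)=s\,a_h(c(\xi)/s)$ whenever $c(\xi)/s$ is less than the slope of $H$.
\end{itemize}

Action spectra are nowhere dense. By (S1) and (S3), $c(\xi,\cdot)$ is therefore constant along any compactly supported deformation that preserves the action spectrum. In particular, it is invariant under conjugation by compactly supported Hamiltonian flows.

\begin{proposition}\label{prop:strict}
Assume that $\dim W\ge4$ and that \textup{(Fin)} holds. If $j\ge1$ and $\beta\in SH(g^j;\F)$ is non-nilpotent, then
\[
\bar c(\beta):=\lim_{m\to\infty}\frac{c(\beta^m)}m<c(\beta).
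\]
\end{proposition}

\begin{proof}
The limit exists by subadditivity. Take $H$ with slope greater than $c(\beta)$. By (Fin), the fixed points of $\phi$ in the class $g^j$ form a finite union $Z$ of disjoint embedded circles.

We first displace $Z$. The contact distribution has rank at least two, so it has a nowhere vanishing section $v$ along $Z$. The covector $d\lambda(v,\cdot)$ annihilates $TZ$, so $v$ extends to a compactly supported Hamiltonian vector field. Since $v$ is nowhere tangent to $Z$, a small-time map $\theta$ of this field displaces $Z$. Choose a relatively compact neighborhood $U$ of $Z$ and a small rational $s>0$ such that $\vartheta=\theta\phi^s$ displaces $\overline U$.

Let $\psi^t$ be the flow of a function that is supported in $U$ and equals $1$ near $Z$. For every $t$, the fixed points of $\vartheta\psi^{-t}$ lie outside $U$. They are the fixed points of $\vartheta$, with the same actions. Hence
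\begin{equation}\label{eq:displ}
c(1,\vartheta\psi^{-t})=c(1,\vartheta)\qquad\text{for all } t .
\end{equation}
This number is finite by (S3) and (S4).

As $t\to0$, the fixed points of $\psi^t\phi$ in the class $g^j$ can accumulate only on $Z$, and $\psi^t\phi=\phi$ near $Z$. So there is $\eps>0$ such that, for $0\le t\le\eps$, these fixed points are exactly the points of $Z$, with their actions lowered by $t$. The continuous function $c(\beta,\psi^t\phi)+t$ thus takes finitely many values on $[0,\eps]$. It is therefore constant, and
\[
c(\beta,\psi^\eps\phi)=a_h(c(\beta))-\eps .
\]
The map $\psi^{m\eps}\phi^m$ is the product of the $m$ conjugates $\psi^{i\eps}(\psi^\eps\phi)\psi^{-i\eps}$, taken in the order $i=m-1,\dots,0$. By (S2),
\[
c(\beta^m,\psi^{m\eps}\phi^m)\le m\bigl(a_h(c(\beta))-\eps\bigr).
\]
Finally, $\theta\phi^{m+s}=(\vartheta\psi^{-m\eps})(\psi^{m\eps}\phi^m)$. From \eqref{eq:displ} and (S2)--(S4) we get
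\[
(m+s)\,a_h\Bigl(\frac{c(\beta^m)}{m+s}\Bigr)\le m\bigl(a_h(c(\beta))-\eps\bigr)+O(1).
\]
Dividing by $m$ and letting $m\to\infty$ gives $a_h(\bar c(\beta))\le a_h(c(\beta))-\eps$.
\end{proof}

\section{Proof of the main theorems}

We prove Theorem \ref{D} first and then deduce Theorems \ref{A} and \ref{B}. Theorem \ref{C} is proved in Section \ref{sec:example}.

\subsection{Proof of Theorem \ref{D}}\label{sec:D}
Let $\beta$ be the invertible element. It is non-nilpotent because $SH(W;\F)\ne0$. If $\F=\F_\ell$, put $R=\F$. If $\F=\Q$, then $\beta$, its inverse $\beta'$ and the relation $\beta'\beta=1$ are defined over $R=\Z[1/N_0]$ for some $N_0\geq1$. Let $C$ be the constant given by Proposition \ref{prop:depth} for $R$. In the rational case it serves for all characteristics not dividing $N_0$.

\medskip\noindent\textbf{Step 1.} \emph{Choice of $k$.}
Put $c_m=c(\beta^m)$ and $\bar c=\bar c(\beta)$. Proposition \ref{prop:strict}, applied to $\beta^m$, gives
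\[
\bar c<c_m/m\le c_1\quad\text{for all } m,\qquad\text{while}\quad c_m/m\to\bar c .
\]
The set $\cS_1\cap(0,c_1]$ is finite. Hence every large prime $k$ satisfies
\begin{equation}\label{eq:k}
c_k/k\notin\cS_1 .
\end{equation}
Fix such a prime $k$, odd and different from the characteristic of $\F$. Step 4 will impose one more lower bound on $k$. Choose $0<\delta<c_k$ such that $c_k\pm\delta$ are regular and $[c_k-\delta,c_k+\delta]\cap\cS_k=\{c_k\}$. Put
\[
I=(c_k-\delta,c_k+\delta),\qquad J_-=(c_k-\delta,c_k),\qquad J_+=(c_k,c_k+\delta),
\]
and let $L=c_k+\delta$ and $\kappa=\delta/(2C)$. By \eqref{eq:carrier}, $SH^I(g^k;\F)\ne0$.

We will show that, for each $q$ as in the theorem, one of the intervals $J=J_\pm$ has the property
\begin{equation}\label{eq:goal}
[a,a+C]\cap\cS_{kq}\neq\emptyset\qquad\text{for every regular } a\in qJ .
\end{equation}
This suffices. Indeed, $qJ\subset(0,Lq]$ contains $\lfloor\kappa q\rfloor$ disjoint open intervals of length $2C$, and each of them then meets $\cS_{kq}$.

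\medskip\noindent\textbf{Step 2.} \emph{Non-vanishing in the class $g^k$.}
In case (i), let $p$ be any prime not dividing $kN_0$. In case (ii), let $p=\ell$. In both cases $SH^I(g^k;\F_p)\ne0$; in case (i) this follows from the universal coefficient theorem.

By (F2), $SH^I(g^k;\F_p[Q])$ is computed by a finitely generated free $\F_p[Q]$-complex whose differential strictly lowers the action of the generators. If this complex were acyclic, it would be contractible, and so would its tensor product with the trivial module $\F_p$. Therefore $SH^I(g^k;\F_p[Q])\ne0$.

By \eqref{eq:local}, this group is a direct sum over the circles in $W'$ that cover the orbits $y^e\in\cP_k$ of period $c_k$. Suppose that the deck transformation $g$ preserved one of these circles. Then $g$ would lie in $\langle[y],g^k\rangle=\langle[y]\rangle$, so $d(y)=1$. By Lemma \ref{lem:weight}, this contradicts \eqref{eq:k}.

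Hence the cyclic group of order $k$ generated by $g$ permutes the summands freely. So $SH^I(g^k;\F_p[Q])$ is a non-zero free $\F_p[\Z_k]$-module, and its $e_k$-summand $SH^I(g^k;E_{k,p})$ is non-zero. By (F1), one of the intervals $J=J_\pm$ satisfies
\[
SH^a(g^k;E_{k,p})\neq0\qquad\text{for every regular } a\in J .
\]

\medskip\noindent\textbf{Step 3.} \emph{Cases \textup{(i)} and \textup{(ii)}.}
Let $q$ be a power of $p$. Repeated use of Proposition \ref{prop:smith} gives $SH^a(g^{kq};E_{k,p})\ne0$ for every regular $a\in qJ$.

On $E_{k,p}$ we have $g^{2kq+2}-1=g^2-1$. This operator is invertible, because the polynomial $1+t+\dots+t^{k-1}$ takes the non-zero values $k$ and $1$ at $t=1$ and $t=-1$. Proposition \ref{prop:depth} now gives \eqref{eq:goal}.

\medskip\noindent\textbf{Step 4.} \emph{Case \textup{(iii)}.}
Here an Euler characteristic takes the place of Smith theory. Choose a homomorphism $\chi\colon G\to\Z$ with $w=\chi(g)>0$.

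Orbits of bounded period lie in finitely many free homotopy classes. We may therefore take $k>w$ in Step 1 so large that $[z]g^{-1}$ does not have order $k$ for any orbit $z$ with $\cA(z)\le c_1$. Let $N$ be a common multiple of the following numbers: $2kw$; the characteristic of $\F$, if it is positive; and all finite orders of elements $[z]g^{-k}$ with $\cA(z)\le L$. Let $q\equiv1\pmod N$ and $m=kq$. Then $m$ is invertible in $\F$ and prime to $2w$.

Suppose that \eqref{eq:goal} fails at some $a\in qJ_-$ and also at some $b\in qJ_+$. Let $X$ be the finite set of orbits in $\cP_m$ with period in $(a,b)$. For $x=y^e\in X$, with $y$ simple, we have $\chi(y)=mw/e>0$. Put
\[
f_x(t)=1-s(x)\,t^{\chi(y)}\in\F[t],\qquad m(x)=\gcd(m,\chi(y)).
\]

Let $j>1$ divide $m$, and let $\zeta\in\overline\F$ be a root of unity of order $j$. Let $E$ be the localization of $\overline\F[t]$ at $(t-\zeta)$, on which $\gamma\in G$ acts as $t^{\chi(\gamma)}$. Since $\zeta^{w(2m+2)}=\zeta^{2w}\ne1$, Proposition \ref{prop:depth} applies to $E$. It gives $SH^a(g^m;E)=SH^b(g^m;E)=0$, and hence $SH^{(a,b)}(g^m;E)=0$.

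By \eqref{eq:twoterm}, $SH(x;E)=E/(f_x)$. This module has length $\ord_\zeta f_x$, the order of vanishing of $f_x$ at $\zeta$. Additivity of length in exact sequences gives
\[
\sum_{x\in X}\sigma(x)\ord_\zeta f_x=0 .
\]
If $j\mid m(x)$, then $f_x(\zeta t)=f_x(t)$, so $\ord_\zeta f_x=\ord_1f_x$. Otherwise $\zeta^{\chi(y)}$ has odd order greater than $1$, so $\ord_\zeta f_x=0$. Thus the sum of $\sigma(x)\ord_1f_x$ over the orbits with $j\mid m(x)$ vanishes, for every divisor $j>1$ of $m$. By descending induction on $j$, so does the sum over the orbits with $m(x)=j$. In particular,
\begin{equation}\label{eq:euler}
\sum_{x\in X,\ m(x)=k}\sigma(x)\ord_1f_x=0 .
\end{equation}

Let $x=y^e$ occur in this sum. Then $\chi(y)$ is prime to $q$, so $q\mid e$. The orbit $z=y^{e/q}$ has period in $I$ and satisfies $([z]g^{-k})^q=1$. By the choice of $N$, we get $z\in\cP_k$, and hence $\cA(z)=c_k$. So all orbits in \eqref{eq:euler} have period $qc_k$. By (NR), they all have the same sign.

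It remains to find a non-zero term. Since $SH^I(g^k;\F)\ne0$, some $z=y^e\in\cP_k$ of period $c_k$ has $s(z)=1$ in $\F$. If $k$ divided $e$, the orbit $y^{e/k}$ would have period $c_k/k\le c_1$. By the choice of $k$ it would lie in the class $g$, contradicting \eqref{eq:k}. As $e\chi(y)=kw$, it follows that $k\mid\chi(y)\mid kw$.

Therefore $x=z^q\in X$ has $m(x)=k$. Since $q$ is odd, $s(x)=s(z)$, and so $\ord_1f_x>0$. This contradicts \eqref{eq:euler} and proves \eqref{eq:goal}. \qed

\subsection{Proof of Theorems \ref{A} and \ref{B}}
We may take the non-nilpotent class to be homogeneous, of degree $n+\nu$. We use Proposition \ref{prop:string} below, which is purely topological. It gives $\nu\geq0$ and a finite cover $M'\to M$ such that $g$ is central in $\pi_1(M')$.

Lift $\Sigma$ to $T^*M'$. A simple orbit of $\Sigma$ is covered by at most $\deg(M'\to M)$ simple orbits, whose periods are no smaller than its own. Condition (NR) also lifts. So we may replace $M$ by $M'$. We may also assume (Fin). Otherwise, by Lemma \ref{lem:weight}, $\mathcal O^g_\Sigma(T)$ is infinite for large $T$, and all the claims hold.

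We claim that, for suitable $k,\kappa,L$,
\begin{equation}\label{eq:count}
\#\{x\in\cP_{kq}:\cA(x)\le Lq\}\ge\lfloor\kappa q\rfloor .
\end{equation}
If $\nu=0$, Proposition \ref{prop:string} and \eqref{eq:viterbo} give an invertible element in the class $g$ over the prime field. So \eqref{eq:count} holds for the integers $q$ listed in Theorem \ref{D}.

If $\nu>0$, then \eqref{eq:count} holds with $k=1$ for all $q$. To see this, take the classes $\beta_\pm$ of Proposition \ref{prop:string}. The products $\beta_+^{q+i}\beta_-^i$, for $0\le i\le q$, are non-zero, lie in the class $g^q$ and have pairwise different degrees. Their spectral invariants are at most $Lq$, where $L=2c(\beta_+)+c(\beta_-)$. By \eqref{eq:carrier} and \eqref{eq:local}, each of these degrees occurs in the local homology of an orbit in $\cP_q$ of period at most $Lq$. One orbit accounts for at most $2n$ degrees, so we can take $\kappa=1/(2n)$.

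We now count simple orbits.

\emph{Proof of \eqref{eq:main}.} Under the hypotheses for \eqref{eq:main} in either theorem, \eqref{eq:count} holds for all large primes $q\equiv1\pmod N$, for some $N\ge1$. Take $q>k$, and let $y^e$ be counted in \eqref{eq:count}, with $y$ simple.

If $q\nmid d(y)$, then $d(y)\mid k$. In that case $y^e$ is the $q$-fold iterate of an orbit in $\cP_k$ of period at most $L$. The number of such orbits is a constant $B$. Otherwise $q\mid d(y)\mid kq$, so $y$ determines $q$, and by Lemma \ref{lem:weight} it also determines $e$. Hence
\[
N^g_\Sigma(T)\ge\sum_{q\le T/L}\bigl(\lfloor\kappa q\rfloor-B\bigr),
\]
where the sum runs over these primes. By the prime number theorem for arithmetic progressions, the sum is of order $T^2/\log T$.

\emph{Proof of \eqref{eq:linear}.} Only characteristic $\ell>0$ remains. Apply \eqref{eq:count} to the largest power $q$ of $\ell$ with $Lq\le T$. By Lemma \ref{lem:weight}, the orbits counted have different underlying simple orbits. So $N^g_\Sigma(T)\ge\kappa T/(L\ell)-1$.

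\emph{Proof of \eqref{eq:mean}.} Under the hypotheses of Theorem \ref{B}, \eqref{eq:count} holds for all $q\equiv1\pmod N$. A simple orbit $y$ has at most $T/\cA(y)$ iterates of period at most $T$. Therefore
\[
\sum_{y\in\mathcal O^g_\Sigma(T)}\frac T{\cA(y)}\ \ge\sum_{\substack{q\le T/L\\ q\equiv1\ (N)}}\lfloor\kappa q\rfloor ,
\]
and the right side is of order $T^2$. Finally, if $N^g_\Sigma(T)$ were $o(T^2)$, partial summation would give $\sum_y1/\cA(y)=o(T)$, contradicting \eqref{eq:mean}. \qed

\section{String topology and examples}

\subsection{Non-nilpotent classes}
Let $\iota\colon H_{*+n}(\Lambda M;\F)\to H_*(\Omega M;\F)$ be the intersection with the fiber over the base point. It is a unital ring homomorphism from the Chas--Sullivan ring to the Pontryagin ring \cite{CS}. Its image is graded central, and its kernel is nilpotent; compare \cite{FTV}.

We recall why the last two facts need no assumption on $\pi_1(M)$. Moving the base point along a family of based loops shows that $\iota(\beta)$ is invariant under the adjoint action of the Hopf algebra $H_*(\Omega M;\F)$. This is equivalent to graded centrality. For the kernel, cover $M$ by $r$ balls. A class in the kernel can be represented by loops based outside any one of these balls. So a product of $r$ such classes vanishes.

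\begin{proposition}\label{prop:string}
Let $\beta\in H_{n+\nu}(\Lambda_gM;\F)$ be non-nilpotent. Then $\nu\ge0$, and the centralizer of $g$ has finite index in $\pi_1(M)$. On the corresponding cover $M'$ there are classes $\beta_\pm\in H_{n+\nu}(\Lambda_{g^{\pm1}}M';\F)$ with $\beta_+^i\beta_-^j\ne0$ for all $i,j\ge0$. If $\nu=0$, then $\beta_+$ can be chosen invertible and defined over the prime field.
\end{proposition}

\begin{proof}
Let $A$ be the homology of the identity component of $\Omega M$. It is a connected graded Hopf algebra, and $H_*(\Omega M;\F)=\bigoplus_{\gamma\in\pi_1(M)}A\gamma$. The element $z=\iota(\beta)$ is non-nilpotent, so $\nu\ge0$. Write $z=\sum z_\gamma\gamma$. This is a finite sum over conjugates of $g$, with $z_\gamma\in A_\nu$.

Since $z$ commutes with $\pi_1(M)$, conjugation permutes the elements $z_\gamma$ transitively. Hence $g$ has finitely many conjugates. Since $z$ commutes with $A$ up to sign, $z_\gamma A=Az_\gamma$. If $v=z_g$ were nilpotent, the elements $z_\gamma$ would therefore generate a nilpotent, conjugation-invariant ideal of $A$, and $z$ would be nilpotent. So $v$ is non-nilpotent.

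We claim that left multiplication by $v$ is injective on $A$. Let $\mathfrak a$ be the set of elements killed on the left by a power of $v$. Since $vA=Av$, this is a graded two-sided ideal. It does not contain $1$, and $v$ acts injectively on $A/\mathfrak a$. The coproduct $\Delta(v)$ equals $1\otimes v$ plus terms of positive degree in the first factor. By looking at the terms of lowest degree in that factor, we see that $\Delta(v)$ acts injectively on $A\otimes(A/\mathfrak a)$. So if $vx=0$, then $\Delta(x)$ vanishes in $A\otimes(A/\mathfrak a)$. Its component of degree zero in the second factor is $x\otimes1$, and hence $x=0$.

Every loop in $\Lambda_gM$ has exactly one closed lift to $M'$ in the class $g$. So the projection $\Lambda_gM'\to\Lambda_gM$ is a homeomorphism. Let $\beta_+$ correspond to $\beta$ under it. Then $\iota(\beta_+)=vg$, which acts injectively on $H_*(\Omega M';\F)$.

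Let $\beta_-$ be obtained from $\beta_+$ by reversing loops. Reversal is an anti-automorphism of the Pontryagin ring, so $\iota(\beta_-)$ is non-nilpotent. It follows that $\iota(\beta_+^i\beta_-^j)\ne0$.

If $\nu=0$, the map $\iota\colon H_n(\Lambda_gM';\F)\to\F g$ is non-zero. It is then non-zero over the prime field, and there we can choose $\beta_\pm$ with $\iota(\beta_\pm)=g^{\pm1}$. The element $\beta_+\beta_--1$ lies in $\ker\iota$ and is nilpotent. So $\beta_+$ is invertible.
\end{proof}

\subsection{The Gottlieb group}
The Gottlieb group consists of the classes traced out by the base point under loops of self-maps of $M$ based at the identity. It contains the orbit class of every circle action. For aspherical $M$ it is the center of $\pi_1(M)$ \cite{Go}.

\begin{proof}[Proof of Corollary \ref{cor}]
If $M$ is not orientable, the twice traversed loop of self-maps lifts to the orientation cover, and $N^{g^2}_\Sigma=N^g_\Sigma$. So we may assume that $M$ is oriented. As in \cite[Section 5]{FP}, the loop of self-maps defines a section $M\to\Lambda_gM$ of the evaluation map. The image $\beta$ of the rational fundamental class satisfies $\iota(\beta)=g$. Hence $\beta$ is non-nilpotent, and Theorem \ref{A} applies.
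\end{proof}

\subsection{An example with quadratic growth}\label{sec:example}
We prove Theorem \ref{C} by destroying the periodic tori of the flat geodesic flow one at a time. Hu, Li and Wu \cite[Theorem E]{HLW} use successive splittings of this kind to construct hypersurfaces in $\R^4$ with quadratic growth.

Let $\alpha$ be a contact form on $S^*\mathbb T^2$. A \emph{resonant torus} is the set $\{I=0\}$ in a chart with coordinates $(I,\theta,t)\in(-\eps_0,\eps_0)\times\R/2\pi\Z\times\R/\Z$ in which
\[
d\alpha=dI\wedge d\theta-dh(I)\wedge dt,\qquad h(0)=h'(0)=0<h''(0).
\]
Such a torus is foliated by closed orbits with a common period. Call $\alpha$ \emph{tame} if each simple orbit either lies on a resonant torus or is non-degenerate together with its iterates. Let $n_\alpha(T)$ count the non-degenerate simple orbits once and the resonant tori twice, up to period $T$. Put $\mu(\alpha)=\sup_Tn_\alpha(T)/T^2$. The flat form $\alpha_0$ is tame, with one torus for each primitive lattice vector, so $\mu(\alpha_0)<\infty$.

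\begin{lemma}\label{lem:break}
Let $\alpha$ be tame with $\mu(\alpha)<\infty$. Any one resonant torus can be removed by an arbitrarily $C^\infty$-small perturbation with the following properties: the new form is tame, $\mu$ increases arbitrarily little, and all new resonant tori have arbitrarily large period.
\end{lemma}

\begin{proof}
Let $\rho$ be a cut-off function supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$. For $0<\delta\ll\eps\ll1$, subtract $\delta\rho(I/\eps)(1-\cos\theta)\,dt$ from $\alpha$. In the region $|I|\le\eps$, the new Reeb flow is a reparametrized suspension of the flow of
\[
K(I,\theta)=h(I)+\delta\rho(I/\eps)(1-\cos\theta).
\]
This function has one saddle and one minimum. For generic $\delta$ they give two orbits that are non-degenerate together with their iterates. Their periods are close to that of the torus.

The other periodic trajectories of $K$ form one family of circles inside the separatrices and two families outside them. Their frequencies lie in $(0,C\eps]$, where $C$ depends only on $\alpha$ and the chart. We claim that the period has non-zero derivative along each family.

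For an outer circle contained in $|I|\le\eps/2$, the period is $\int d\theta/|h'(I)|$. Its derivative with respect to the energy is negative because $h''>0$. The remaining outer circles lie in $|I|\ge\eps/4$. There $K$ is $C^\infty$-close to $h$, for which the claim is clear.

For the inner family, introduce coordinates $u,v$ by $h(I)=\delta u^2/2$ and $v=2\sin(\theta/2)$. Then
\[
K=\tfrac\delta2(u^2+v^2),\qquad dI\wedge d\theta=\sqrt\delta\,f(\sqrt\delta\,u)\,b(v)\,du\wedge dv ,
\]
where $f>0$ is smooth and independent of $\delta$, and $b(v)=(1-v^2/4)^{-1/2}$. The circle of radius $r<2$ has period $\delta^{-1/2}P(r)$, with
\[
P(r)=\int_0^{2\pi}f(\sqrt\delta\,r\cos s)\,b(r\sin s)\,ds .
\]
By symmetry we may replace $f$ by its even part, so that $xf'(x)=O(x^2)$. Also $vb'(v)\ge v^2b(v)/4$. Hence there are constants $c_0,C_0>0$ with
\[
rP'(r)\ge r^2\int_0^{2\pi}b(r\sin s)\,(c_0\sin^2s-C_0\delta)\,ds .
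\]
The function $b(r\sin s)$ increases with $\sin^2s$, so $\int b\sin^2s\,ds\ge\frac12\int b\,ds$. Thus $P'>0$ on $(0,2)$ for small $\delta$, which proves the claim.

In action-angle coordinates, followed by an integral linear change of the two angles, each circle of rational frequency now gives a resonant torus. So the new form is tame. After enlarging $C$, a frequency $i/j$ in lowest terms gives Reeb period at least $j/C$. Since $1\le i\le C\eps j$, all these periods are at least $1/(C^2\eps)$. Each frequency occurs at most once in each family, so at most $3C^3\eps T^2$ new tori have period at most $T$. The lemma follows by taking $\eps$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We apply Lemma \ref{lem:break} finitely many times at each stage. This gives tame forms $\alpha_i$ such that $\mu(\alpha_i)<\mu(\alpha_0)+1$ and $\alpha_i$ has no resonant torus of period at most $i$.

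All orbits of $\alpha_i$ of period at most $i$ are then non-degenerate. So $\alpha_i$ has a $C^2$-neighborhood $\mathcal U_i$ in which every simple orbit of period at most $i-1$ is the unique continuation of a simple orbit of $\alpha_i$ of period at most $i$. Make the perturbations so small that the forms $\alpha_i$ converge in $C^\infty$ to a contact form $\alpha_\infty$ that is close to $\alpha_0$ and lies in every $\mathcal U_i$. Then $\alpha_\infty$ has at most $(\mu(\alpha_0)+1)\,i^2$ simple orbits of period at most $i-1$.

By Gray stability, $\alpha_\infty$ is diffeomorphic to $F\alpha_0$ for a positive function $F$. This is the contact form induced on the radial graph of $F$ in $T^*\mathbb T^2$.
\end{proof}

\begin{thebibliography}{BSWX}

\bibitem[AS]{AS} A. Abbondandolo, M. Schwarz, \emph{Floer homology of cotangent bundles and the loop product}, Geom. Topol. 14 (2010).

\bibitem[Ab]{Ab} M. Abouzaid, \emph{Symplectic cohomology and Viterbo's theorem}, in: Free loop spaces in geometry and topology, Eur. Math. Soc., 2015.

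\bibitem[Al]{Al} B. Albach, \emph{Quadratic growth of geodesics on the two-sphere}, preprint, 2025.

\bibitem[AFO]{AFO} P. Albers, U. Frauenfelder, A. Oancea, \emph{Local systems on the free loop space and finiteness of the Hofer--Zehnder capacity}, Math. Ann. 367 (2017).

\bibitem[BSWX]{BSWX} S. Bai, E. Shelukhin, N. Wilkins, G. Xu, \emph{Quantum Steenrod powers and Hamiltonian maps}, arXiv:2607.25960.

\bibitem[BH]{BH} V. Bangert, N. Hingston, \emph{Closed geodesics on manifolds with infinite abelian fundamental group}, J. Differential Geom. 19 (1984).

\bibitem[BO]{BO} F. Bourgeois, A. Oancea, \emph{Symplectic homology, autonomous Hamiltonians, and Morse--Bott moduli spaces}, Duke Math. J. 146 (2009).

\bibitem[CS]{CS} M. Chas, D. Sullivan, \emph{String topology}, arXiv:math/9911159.

\bibitem[CFHW]{CFHW} K. Cieliebak, A. Floer, H. Hofer, K. Wysocki, \emph{Applications of symplectic homology II: stability of the action spectrum}, Math. Z. 223 (1996).

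\bibitem[CO]{CO} K. Cieliebak, A. Oancea, \emph{Symplectic homology and the Eilenberg--Steenrod axioms}, Algebr. Geom. Topol. 18 (2018).

\bibitem[\c{C}GG]{CGG} E. \c{C}ineli, V. Ginzburg, B. G\"urel, \emph{Closed orbits of dynamically convex Reeb flows: towards HZ- and multiplicity conjectures}, arXiv:2410.13093.

\bibitem[EP]{EP} M. Entov, L. Polterovich, \emph{Quasi-states and symplectic intersections}, Comment. Math. Helv. 81 (2006).

\bibitem[FTV]{FTV} Y. F\'elix, J.-C. Thomas, M. Vigu\'e-Poirrier, \emph{The Hochschild cohomology of a closed manifold}, Publ. Math. IH\'ES 99 (2004).

\bibitem[FP]{FP} R. Fernandes, J. Pering, \emph{On the growth rate of Reeb orbits on star-shaped hypersurfaces}, arXiv:2605.12463.

\bibitem[FS]{FS} U. Frauenfelder, F. Schlenk, \emph{Hamiltonian dynamics on convex symplectic manifolds}, Israel J. Math. 159 (2007).

\bibitem[GS]{GS} V. Ginzburg, J. Shon, \emph{On the filtered symplectic homology of prequantization bundles}, Internat. J. Math. 29 (2018).

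\bibitem[Go]{Go} D. Gottlieb, \emph{A certain subgroup of the fundamental group}, Amer. J. Math. 87 (1965).

\bibitem[G\"u]{Gu} B. G\"urel, \emph{On non-contractible periodic orbits of Hamiltonian diffeomorphisms}, Bull. Lond. Math. Soc. 45 (2013).

\bibitem[HLW]{HLW} X. Hu, J. Li, L. Wu, \emph{Classification and optimal growth of closed characteristics on star-shaped hypersurfaces in $\R^4$}, arXiv:2612.48586.

\bibitem[Pe]{Pe} A. Pellegrini, \emph{A Bangert--Hingston theorem for starshaped hypersurfaces}, J. Mod. Dyn. 19 (2023).

\bibitem[PS]{PS} L. Polterovich, E. Shelukhin, \emph{Autonomous Hamiltonian flows, Hofer's geometry and persistence modules}, Selecta Math. 22 (2016).

\bibitem[Sc]{Sc} M. Schwarz, \emph{On the action spectrum for closed symplectically aspherical manifolds}, Pacific J. Math. 193 (2000).

\bibitem[Se]{Se} P. Seidel, \emph{The equivariant pair-of-pants product in fixed point Floer cohomology}, Geom. Funct. Anal. 25 (2015).

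\bibitem[Sh]{Sh} E. Shelukhin, \emph{On the Hofer--Zehnder conjecture}, Ann. of Math. 195 (2022).

\bibitem[SZ]{SZ} E. Shelukhin, J. Zhao, \emph{The $\Z/p\Z$-equivariant product-isomorphism in fixed point Floer cohomology}, J. Symplectic Geom. 19 (2021); arXiv:1905.03666.

\bibitem[Zi]{Zi} W. Ziller, \emph{Geometry of the Katok examples}, Ergodic Theory Dynam. Systems 3 (1983).

\end{thebibliography}

\end{document}
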